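\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Pa}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Hh}{\mathbb H}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\Scal}{\mathcal S}
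\newcommand{\Xcal}{\mathcal X}

\begin{document}
\title{The Affine Transform Formula:\\ General State Spaces and Complex Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study affine processes with arbitrary jumps and killing on an arbitrary closed state space. We show that the affine transform formula holds on the whole strip over the set of finite exponential moments, boundary points included, if and only if the jumps lie in the recession cone of the closed convex hull of the state space. This condition is automatic if the state space is connected or has an interior point. In particular, a conjecture of Mayerhofer on matrix-valued processes follows. For diffusions the range of the Riccati equations is much larger than the strip: on every complex line with real direction through the real domain, all singularities are real. Consequently, every linear functional of an affine diffusion is infinitely divisible.
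\end{abstract}

\section{Introduction}

Affine processes owe their role in finance to the affine transform formula
\[ \Ex\left[\e^{u^\top X(T)}\mid\Fcal_t\right]=\e^{\phi(T-t,u)+\psi(T-t,u)^\top X(t)},\]
where $\phi$ and $\psi$ solve generalized Riccati equations, see \cite{DFS}. Fourier pricing requires this formula for complex $u$. Extending work of Glasserman and Kim \cite{GK}, Filipovi\'c and Mayerhofer \cite[Theorem 3.3]{FM} proved two facts for diffusions on $\R^m_+\times\R^n$. A real exponential moment is finite exactly as long as the real Riccati solution exists. Moreover, the complex solution starting at $u$ exists, and the formula holds, at least as long as the solution starting at $\Re u$ exists.

Keller-Ressel and Mayerhofer \cite{KM} extended the real statement to convex state spaces and arbitrary jumps. The complex statement is harder, since the left hand side of the formula might vanish. Spreij and Veerman \cite{SV} proved it on closed convex state spaces when the jump measures have exponential moments of all orders. For general jumps it is proved in \cite{KM} on $\R^m_+\times\R^n$, and on the cone $S_d^+$ of positive semi-definite matrices if the diffusion coefficient is zero or non-degenerate. In both cases the real solution has to stay in the interior of the domain of the Riccati vector field. Mayerhofer \cite[Section 4]{May} conjectured, for bounded exponentials on $S_d^+$, that the condition on the diffusion can be dropped. On general state spaces, the theory in \cite{CT,KST} provides Riccati equations only up to the first zero of the transform, and Kr\"uhner and Larsson \cite{KL} showed that zeros do occur on finite state spaces.

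In this paper we find the exact condition under which the complex statement is true. Section~\ref{secdef} contains the setting. In Section~\ref{secgen} we show that it is necessary and sufficient that no $\N_0$-valued affine function of the state can jump downwards (Theorem~\ref{main}). No assumption of convexity, integrability or non-degeneracy is made. In Section~\ref{secdiff} we return to diffusions and show that the Riccati equations are solvable far outside the strip of finite moments (Theorem~\ref{diff}). This strengthens \cite[Theorem 3.3]{FM} on the canonical state space as well. Section~\ref{secex} treats discounting and gives examples which delimit the results.

The appendix contains the results for truncated jumps on which the proofs rest (Sections~\ref{appA} and \ref{appB}), and an invariance result for tube domains (Section~\ref{appC}).

\section{Affine Processes and Their Riccati Equations}\label{secdef}

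Let $\Xcal\subset\R^d$ be a closed set which contains affinely independent points $x_0,\dots,x_d$. We write $\A$ and $\A_\C$ for the spaces of real and complex affine functions on $\R^d$, with norm $\|g\|=\max_j|g(x_j)|$. A vector $u\in\C^d$ is identified with the function $x\mapsto u^\top x$, and we put
\[ g[\xi]=\nabla g^\top\xi=g(x+\xi)-g(x).\]
The closed convex cone
\[ \Pcal=\{\ell\in\A\mid \ell\ge0\text{ on }\Xcal\}\]
contains no line. We write $g\preceq h$ if $h-g\in\Pcal$.

For $x\in\Xcal$, let $(b(x),a(x),K(x,d\xi))$ be a L\'evy triplet relative to $\chi(\xi)=\xi1_{\{|\xi|\le1\}}$, and let $c(x)\ge0$. We suppose that $b$, $a$, $c$ and $K(\cdot,A)$, for Borel sets $A$ bounded away from $0$, are restrictions of affine functions. With $\nu=\sum_jK(x_j,\cdot)$ we then have
\[ K(x,d\xi)=\lambda_\xi(x)\,\nu(d\xi),\qquad \lambda_\xi\in\A,\quad 0<\|\lambda_\xi\|\le1,\]
where $\xi\mapsto\lambda_\xi(x_j)$ is the density of $K(x_j,\cdot)$ with respect to $\nu$.

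Our standing assumption is that a process with these characteristics and killing rate $c$ can be started at every $x\in\Xcal$. Precisely, some filtered probability space carries a right-continuous adapted $\Xcal\cup\{\infty\}$-valued process $X=X^x$ with $X(0)=x$, and a stopping time $\sigma>0$, such that for $T_k=\inf\{t\mid |X(t)|\ge k\}$ and all integers $k>|x|$:
\begin{itemize}
\item $X(\cdot\wedge T_k)$ is an $\Xcal$-valued semimartingale which does not jump at $\sigma$ and has differential characteristics $(b(X),a(X),K(X,d\xi))1_{[0,T_k\wedge\sigma]}$, see \cite{JS};
\item $1_{\{\sigma\le t\wedge T_k\}}-\int_0^{t\wedge T_k\wedge\sigma}c(X(s))\,ds$ is a martingale.
\end{itemize}
The lifetime is $\zeta=\sigma\wedge\sup_kT_k$. Affine Markov processes, frozen at their killing time, are of this form \cite{CT}. Uniqueness in law will not be used. We define
\[ G(t,u,x)=\Ex\left[\e^{u^\top X^x(t)}1_{\{t<\zeta\}}\right],\qquad M(\tau)=\{y\in\R^d\mid G(\tau,y,x)<\infty\text{ for all }x\in\Xcal\}.\]

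For $n\in\{1,2,\dots,\infty\}$ and $g\in\A_\C$, define $\Rcal_n(g)\in\A_\C$ by
\[ \Rcal_n(g)=\frac12\nabla g^\top a\,\nabla g+b^\top\nabla g-c+\int\left(\e^{g[\xi]}1_{\{|\xi|\le n\}}-1-g[\chi(\xi)]\right)\lambda_\xi\,\nu(d\xi),\]
provided the integral converges absolutely. For $n<\infty$ the map $\Rcal_n$ is entire. With $\Rcal=\Rcal_\infty$ and $g_t(x)=\phi(t,u)+\psi(t,u)^\top x$, the Riccati equations read
\begin{equation}\label{ric}
 g_t=u+\int_0^t\Rcal(g_s)\,ds.
\end{equation}

\begin{definition}
A \emph{solution} of \eqref{ric} on $[0,\tau]$ is a continuous map $g:[0,\tau]\to\A_\C$ which satisfies \eqref{ric} and
\begin{equation}\label{integr}
 \int_0^\tau\int_{|\xi|>1}\big|\e^{g_s[\xi]}\big|\,\nu(d\xi)\,ds<\infty.
\end{equation}
We let $\Dcal_\C(\tau)$ be the set of $u\in\C^d$ for which there is a solution on $[0,\tau]$, and $\Dcal_\R(\tau)$ the set of $u\in\R^d$ for which there is a real one. A real solution $h$ is \emph{minimal} if $h_t\preceq \tilde h_t$ for every real solution $\tilde h$ with the same initial value. A solution $g$ starting at $u$ is \emph{dominated} if $\Re g_t\preceq h_t$ for all $t$, where $h$ is the minimal solution starting at $\Re u$.
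\end{definition}

Some selection is needed because $\Rcal$ need not be Lipschitz at the boundary of its domain. Minimal solutions were introduced for this purpose in \cite{KM}.

We shall approximate \eqref{ric} by the \emph{equation of level $n$ with data $(f,\gamma)$},
\begin{equation}\label{ricn}
 g_t=f+\int_0^t\left(\Rcal_n(g_s)+\gamma_s\right)ds,\qquad f\in\A_\C,\quad\gamma\in L^1([0,\tau];\A_\C).
\end{equation}
With $\sigma_n=\zeta\wedge\inf\{t<\zeta\mid|\Delta X(t)|>n\}$, the corresponding transform is
\[ G_n(t,f,x;\gamma)=\Ex\left[\exp\left(f(X^x(t))+\int_0^t\gamma_{t-s}(X^x(s))\,ds\right)1_{\{t<\sigma_n\}}\right].\]
We omit $\gamma$ when it is zero. Note that $G_n(t,y,x)\uparrow G(t,y,x)$ for real $y$.

The condition on the jumps in our main theorem is
\begin{equation}\label{rec}
 \text{for $\nu$-almost every $\xi$:}\qquad \ell[\xi]\ge0\quad\text{for all }\ell\in\Pcal.
\end{equation}
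It says that the jumps lie in the recession cone of the closed convex hull of $\Xcal$. We call $\ell\in\A$ a \emph{counter} if $\ell(\Xcal)\subset\N_0$. Part~\ref{c2} of the next lemma adapts the construction of jump counters on compact state spaces in \cite{KL}.

\begin{lemma}\label{count}
\begin{enumerate}
\item\label{c1} For $\nu$-almost every $\xi$ we have $\lambda_\xi\in\Pcal$, and $x+\xi\in\Xcal$ for all $x\in\Xcal$ with $\lambda_\xi(x)>0$.
\item\label{c2} If \eqref{rec} fails, then there are a counter $\ell$ which takes the value $1$ on $\Xcal$, a Borel set $A\subset\{\xi\mid\ell[\xi]=-1\}$, and $\alpha>0$ such that $K(x,A)=\alpha\ell(x)$ on $\Xcal$.
\item\label{c3} If $\ell\in\A$ is integer-valued on $\Xcal$, then $\ell[\xi]\in\mathbb Z$ for $\nu$-almost every $\xi$, and for $n<\infty$, $g\in\A_\C$ and $w\in\C$,
\begin{equation}\label{shift}
 \Rcal_n(g+w\ell)=\Rcal_n(g)+\int_{|\xi|\le n,\ \ell[\xi]\ne0}\e^{g[\xi]}\left(\e^{w\ell[\xi]}-1\right)\lambda_\xi\,\nu(d\xi).
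\end{equation}
The domain of integration has finite $\nu$-measure.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{c1}: The function $r(x)=\int(\operatorname{dist}(x+\xi,\Xcal)^2\wedge1)\,K(x,d\xi)$ is continuous on $\Xcal$ by dominated convergence. The process $\int_0^{t\wedge T_k\wedge\sigma}r(X(s))\,ds$ compensates $\sum_{s\le t\wedge T_k}\operatorname{dist}(X(s),\Xcal)^2\wedge1=0$. Right-continuity at $0$ gives $r(x)=0$. Hence, outside one $\nu$-null set, both claims hold for all $x$ in a countable dense subset of $\Xcal$. They extend to all $x$ because $\lambda_\xi$ is continuous and $\Xcal$ is closed.

\ref{c2}: Take $\xi$ as in \ref{c1}, and $j$ with $\lambda_\xi(x_j)>0$. If $\lambda_\xi[\xi]\ge0$, then $x_j+m\xi\in\Xcal$ for all $m\in\N$ by induction, and so $\ell[\xi]\ge0$ for all $\ell\in\Pcal$. Thus $\lambda_\xi[\xi]<0$ on a set of positive measure. For such $\xi$ put $\ell_\xi=\lambda_\xi/|\lambda_\xi[\xi]|$. From any point of $\Xcal$ where $\ell_\xi>0$, a step by $\xi$ stays in $\Xcal$ and lowers $\ell_\xi$ by one. Since $\ell_\xi\ge0$ on $\Xcal$, it follows that $\ell_\xi$ is a counter and takes the value $1$. There are only countably many counters, as they are determined by their values at $x_0,\dots,x_d$. So $A=\{\xi\mid\ell_\xi=\ell\}$ has positive measure for some $\ell$. This set is bounded away from $0$ and has the required properties.

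\ref{c3}: The process $\e^{2\pi\im\ell(X)}$ is constant. It\^o's formula and right-continuity at $0$ give $\Rcal(2\pi\im\ell)(x)+c(x)=0$ for all $x\in\Xcal$. The real part of this identity shows that $a(x)\nabla\ell=0$ and that $\ell[\xi]\in\mathbb Z$ almost everywhere. In particular, $\nu(\ell[\xi]\ne0)=\nu(|\ell[\xi]|\ge1)<\infty$. The imaginary part then gives $b(x)^\top\nabla\ell=\int\ell[\chi(\xi)]\,K(x,d\xi)$. Inserting these relations in the definition of $\Rcal_n$ yields \eqref{shift}.
\end{proof}

\section{General State Space}\label{secgen}

For $U\subset\R^d$ we write $\Scal(U)=U+\im\R^d$. We say that the \emph{transform formula} holds for a solution $g$ of \eqref{ric} on $[0,\tau]$ if, for all $x\in\Xcal$ and $t\le T\le\tau$,
\begin{equation}\label{atf}
 \Ex\left[\e^{u^\top X(T)}1_{\{T<\zeta\}}\mid\Fcal_t\right]=\e^{g_{T-t}(X(t))}\quad\text{on }\{t<\zeta\}.
\end{equation}
Fix a finite set $\Xcal_0\subset\Xcal$ on which no non-zero element of $\Pcal$ vanishes identically. One may take $\{x_0,\dots,x_d\}$, or any single point of $\Xcal$ in the interior of its convex hull. The proof of the main theorem uses the lemmas of Sections~\ref{appA} and \ref{appB}.

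\begin{theorem}\label{main}
Let $\tau>0$.
\begin{enumerate}
\item\label{m1} We have
\[ \Dcal_\R(\tau)=M(\tau)=\{y\in\R^d\mid G(\tau,y,x)<\infty\text{ for all }x\in\Xcal_0\}.\]
This set is convex and decreases in $\tau$. Each of its points is the initial value of a minimal solution on $[0,\tau]$, for which the transform formula holds.
\item\label{m2} Let $u\in\Scal(M(\tau))$. A dominated solution on $[0,\tau]$ starting at $u$ exists if and only if $G(t,u,x_j)\ne0$ for all $t\le\tau$ and all $j$. It is then unique, and the transform formula holds for it.
\item\label{m3} The following are equivalent:
\begin{enumerate}
\item[(a)] every $u\in\Scal(M(\tau))$ is the initial value of a dominated solution on $[0,\tau]$;
\item[(b)] the jumps satisfy \eqref{rec};
\item[(c)] every counter $\ell$ satisfies $\ell[\xi]\ge0$ for $\nu$-almost every $\xi$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
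\ref{m1}: Lemma~\ref{mart}~\ref{a1} gives $\Dcal_\R(\tau)\subset M(\tau)$. Conversely, let $G(\tau,y,x)<\infty$ for $x\in\Xcal_0$. Since $G_n\le G$, Lemma~\ref{real} provides solutions $h^n$ of level $n$ with data $(y,0)$, bounded uniformly in $n$ and $t\le\tau$. By Lemma~\ref{mart}~\ref{a1}, $\e^{h^n_t(x)}=G_n(t,y,x)$. Hence $h^n_t$ increases to some $h_t\in\A$, and $\e^{h_t(x)}=G(t,y,x)$ on $\Xcal$. For $x\in\Xcal$ we have
\begin{equation}\label{split}
 h^n_t(x)=y^\top x+\int_0^t\Rcal_1(h^n_s)(x)\,ds+\int_0^t\int_{1<|\xi|\le n}\e^{h^n_s[\xi]}\,K(x,d\xi)\,ds.
\end{equation}
The last term is bounded in $n$, because the others are. By Fatou's lemma, $h$ satisfies \eqref{integr}. For $K(x,\cdot)$-almost every $\xi$ we have $x+\xi\in\Xcal$, and thus
\[ \e^{h^n_s[\xi]}\le\e^{h_s(x+\xi)-h^n_s(x)}\le C\e^{h_s[\xi]}\]
with $C$ independent of $n$, $s$ and $\xi$. Dominated convergence in \eqref{split} shows that $h$ is a solution of \eqref{ric}. By Lemma~\ref{mart} it is minimal and satisfies \eqref{atf}. Finally, $M(\tau)$ is convex by H\"older's inequality, and $\Dcal_\R(\tau)$ decreases by definition.

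\ref{m2}: Let $y=\Re u$, and let $h^n$ and $h$ be as above. A dominated solution $g$ satisfies \eqref{atf} by Lemma~\ref{mart}~\ref{a2}. So $G(\cdot,u,x_j)$ has no zeros, and $t\mapsto g_t(x_j)$ is its continuous logarithm starting at $u^\top x_j$. This proves necessity and uniqueness.

For sufficiency, observe that by Dini's theorem
\begin{equation}\label{dini}
 |G(t,u,x)-G_n(t,u,x)|\le\e^{h_t(x)}-\e^{h^n_t(x)}\to0\quad\text{uniformly in }t\le\tau.
\end{equation}
By Lemma~\ref{zero}, $G_n(\cdot,u,x)$ is continuous, and hence so is $G(\cdot,u,x)$. Suppose the functions $G(\cdot,u,x_j)$ have no zeros on $[0,\tau]$. For large $n$, the same is then true of $G_n(\cdot,u,x_j)$. Lemma~\ref{zero} gives solutions $g^n$ of level $n$ with data $(u,0)$ and $\e^{g^n_t(x)}=G_n(t,u,x)$. By \eqref{dini}, the continuous logarithms $g^n_t(x_j)$ converge uniformly. So $g^n$ converges uniformly to some $g$, and $\Re g_t^n\preceq h_t$. As before,
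\[ \big|\e^{g^n_s[\xi]}\big|\le\e^{h_s(x+\xi)-\Re g^n_s(x)}\le C\e^{h_s[\xi]}\]
for $K(x,\cdot)$-almost every $\xi$. We can therefore pass to the limit in the analogue of \eqref{split}, and $g$ is a dominated solution.

\ref{m3}: Counters belong to $\Pcal$, so (b) implies (c). The converse follows from Lemma~\ref{count}~\ref{c2}.

Assume (b) and (c), and let $u\in\Scal(M(\tau))$. We keep the notation $y$ and $h$. By Lemma~\ref{zero}, the solutions $g^n$ now exist for all $n$, and $\Re g^n_t\preceq h_t$. We need a lower bound for $\Re g^n_t(x)$ which does not depend on $n$. To get it, we regard the large jumps as a forcing term and put
\[ \gamma^n_t=\int_{1<|\xi|\le n}\e^{g^n_t[\xi]}\lambda_\xi\,\nu(d\xi),\qquad \bar\gamma_t=\int_{|\xi|>1}\e^{h_t[\xi]}\lambda_\xi\,\nu(d\xi).\]
By \eqref{integr}, $\bar\gamma$ is integrable. The functions $g^n$ and $h$ solve the equations of level $1$ with data $(u,\gamma^n)$ and $(y,\bar\gamma)$, respectively. Applying \eqref{rec} to $h_t-\Re g^n_t\in\Pcal$, we find for almost every $t$ that
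\[ |\gamma^n_t(x)|\le\bar\gamma_t(x),\qquad x\in\Xcal.\]
Solvability on $[0,\tau]$ at level $1$ is an open condition on the data, even if $y$ is a boundary point of $M(\tau)$. So there is $r>1$ such that the equation of level $1$ with data $(y,r\bar\gamma)$ has a solution $\bar h$ on $[0,\tau]$. For complex $|z|<r$, Lemma~\ref{mart}~\ref{a1} gives
\[ G_1(t,y,x;\Re(z\gamma^n))\le G_1(t,y,x;r\bar\gamma)=\e^{\bar h_t(x)}.\]
By Lemma~\ref{zero}, the equation of level $1$ with data $(u,z\gamma^n)$ thus has a solution $g^{n,z}$ on $[0,\tau]$, with $\Re g^{n,z}_t\preceq\bar h_t$. It is holomorphic in $z$, and $g^{n,0}=g^1$, $g^{n,1}=g^n$. Harnack's inequality for the non-negative harmonic function $z\mapsto\bar h_t(x)-\Re g^{n,z}_t(x)$ yields
\[ \bar h_t(x)-\Re g^n_t(x)\le\frac{r+1}{r-1}\left(\bar h_t(x)-\Re g^1_t(x)\right).\]
The right hand side does not depend on $n$. Hence $G(t,u,x)=\lim_n\e^{g^n_t(x)}\ne0$, and (a) follows from \ref{m2}.

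Finally, suppose (b) fails. Take $\ell$, $A$ and $\alpha$ from Lemma~\ref{count}~\ref{c2}, and start $X$ at a point $x$ with $\ell(x)=1$. The functions
\[ p_t(w)=\Ex\left[w^{\ell(X(t))}1_{\{t<\zeta\}}\right],\qquad|w|<1,\]
are holomorphic. By right-continuity, $p_t(w)\to w$ uniformly as $t\downarrow0$. By Rouch\'e's theorem there is $\delta\in(0,\tau/2)$ such that $p_t$ has a zero $w_t$ for every $t<2\delta$. The expected number of times $s\le\delta\wedge T_k$ with $\ell(X(s-))=1$ and $\Delta X(s)\in A$ equals
\[ \alpha\,\Ex\left[\int_0^{\delta\wedge T_k\wedge\sigma}1_{\{\ell(X(s))=1\}}\,ds\right]>0.\]
After such a jump, the process is alive and $\ell(X)=0$ during an interval of positive length. Hence $p_t(0)=\Pa[\ell(X(t))=0,\,t<\zeta]>0$ for some rational $t<2\delta$, and then $w_t\ne0$. Put $u=(\log w_t)\nabla\ell$. The function $\e^{u^\top\cdot}$ is bounded on $\Xcal$, so $u\in\Scal(M(\tau))$. But $G(t,u,x)=0$, and by \ref{m2} statement (a) fails.
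\end{proof}

A non-constant counter can exist only if $\Xcal$ is disconnected and lies in a union of equally spaced parallel hyperplanes. This gives the following consequence.

\begin{corollary}\label{conn}
Suppose that $\Xcal$ is connected, or that $\Xcal$ has an interior point, or that $K=0$. Then $\Scal(\Dcal_\R(\tau))\subset\Dcal_\C(\tau)$ for all $\tau>0$, and for every $u\in\Scal(M(\tau))$ the transform formula holds with the dominated solution. In particular, the characteristic function $v\mapsto G(t,\im v,x)$ has no zeros.
\end{corollary}

\begin{remark}
For conservative processes on convex state spaces, part~\ref{m1} is due to Keller-Ressel and Mayerhofer \cite{KM}. Corollary~\ref{conn} removes the moment condition on the jumps from the complex result of \cite{SV}. It also removes the conditions on the state space, the diffusion and the real solution from the complex result of \cite{KM}. For $\Xcal=S_d^+$ and $-\Re u\in S_d^+$, it provides a global solution with $\Re g_t\preceq0$ which satisfies \eqref{atf}, whatever the rank of the diffusion coefficient. This is the statement conjectured in \cite[Section 4]{May}.
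\end{remark}

\begin{remark}
Let $u\in\Scal(M(\tau))$, and let $g$ be a solution on $[0,\tau]$ which stays in the interior of the domain of $\Rcal$. As $\Rcal$ is holomorphic there, $g$ is the only solution. It is also dominated. Indeed, by \ref{m2}, $G(t,u,x_j)=\e^{g_t(x_j)}$ up to the first zero of $\prod_jG(\cdot,u,x_j)$, and by continuity there is no such zero. In particular, if $\Rcal$ is finite everywhere, then (a) is exactly the inclusion $\Scal(\Dcal_\R(\tau))\subset\Dcal_\C(\tau)$ of \cite{FM}.
\end{remark}

\section{Affine Diffusions}\label{secdiff}

In this section $K=0$, and $\Xcal$ remains arbitrary. With
\begin{equation}\label{QB}
 \Gamma(f,g)=\nabla f^\top a\,\nabla g,\qquad Q(f)=\tfrac12\Gamma(f,f),\qquad Bf=b^\top\nabla f,
\end{equation}
we have $\Rcal(g)=Q(g)+Bg-c$. We denote by $g^u$ the unique solution of \eqref{ric}, and by $\Hh$ the open upper half plane. The next theorem relies on Section~\ref{appC}.

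\begin{theorem}\label{diff}
Suppose $K=0$. Let $\tau>0$, $y\in\Dcal_\R(\tau)$, $v\in\R^d$ and $x\in\Xcal$.
\begin{enumerate}
\item\label{d1} $y+zv\in\Dcal_\C(\tau)$ for all $z\in\C\setminus\R$.
\item\label{d2} There are $m\in\R$ and a finite measure $\rho$ on $\R$ with compact support such that
\[ g^{y+zv}_\tau(x)-g^y_\tau(x)=mz+\int\frac{z^2}{1-sz}\,\rho(ds),\qquad z\in\C\setminus\R.\]
\item\label{d3} Under the probability measure $\Pa^y$ with density $\e^{y^\top X^x(\tau)}1_{\{\tau<\zeta\}}/G(\tau,y,x)$, the random variable $Y=v^\top X^x(\tau)$ is infinitely divisible. Its L\'evy measure has a density which is completely monotone in $|\xi|$ on each half line, and
\[ |G(\tau,y+\im v,x)|\ge G(\tau,y,x)\,\exp\left(-\tfrac12\operatorname{Var}_{\Pa^y}Y\right).\]
\end{enumerate}
\end{theorem}

\begin{proof}
Write $h=g^y$. For $z\neq0$, the function $h+zf$ solves the Riccati differential equation if and only if
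\begin{equation}\label{feq}
 \partial_tf_t=zQ(f_t)+Bf_t+\Gamma(h_t,f_t).
\end{equation}
Fix $q_0$ in the relative interior of $\Pcal$, and let $f^{\epsilon,z}$ solve \eqref{feq} with initial value $v+\im\epsilon q_0$. For $\epsilon>0$ and $z\in\Hh$, Lemma~\ref{tube} shows that $f^{\epsilon,z}$ exists on $[0,\tau]$ and that $\Im f^{\epsilon,z}_t\in\Pcal$. So the functions $z\mapsto\im+f^{\epsilon,z}_t(x_j)$ are holomorphic self-maps of $\Hh$.

For $z=0$ the equation is linear. Hence $f^{\epsilon,z}$ exists and is uniformly bounded on $[0,\tau]$ for all $(\epsilon,z)$ near $(0,0)$. Our self-maps are thus bounded at one point of $\Hh$, uniformly in $t$ and in small $\epsilon$. By the Schwarz--Pick lemma the same holds at every point of $\Hh$. Letting $\epsilon\downarrow0$, we conclude from continuous dependence that $f^{0,z}$ exists on $[0,\tau]$, with $\Im f^{0,z}_t\in\Pcal$, for all $z\in\Hh$. Complex conjugation covers the lower half plane, and \ref{d1} follows.

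The function $F(z)=f^{0,z}_\tau(x)$ is holomorphic on $\C\setminus\R$ and near $0$. It satisfies $F(\bar z)=\overline{F(z)}$, and $\Im F\ge0$ on $\Hh$. So $w\mapsto F(1/w)-F(0)$ is holomorphic off a compact real interval, has non-positive imaginary part on $\Hh$, and is $O(1/|w|)$ at infinity. By Nevanlinna's representation theorem, it equals $\int(w-s)^{-1}\rho(ds)$ for a finite measure $\rho$ on that interval. This is \ref{d2}, with $m=F(0)$.

By Corollary~\ref{conn}, the expression in \ref{d2} is the continuous logarithm of $\Ex_{\Pa^y}[\e^{zY}]$ for imaginary $z$. For such $z$ and $s\ne0$,
\[ \frac{z^2}{1-sz}=\int_{\{s\xi>0\}}\left(\e^{z\xi}-1-z\xi\right)|s|^{-3}\e^{-\xi/s}\,d\xi.\]
Hence \ref{d2} is a L\'evy--Khintchine representation with Gaussian variance $2\rho(\{0\})$ and L\'evy density $\int_{\{s\xi>0\}}|s|^{-3}\e^{-\xi/s}\rho(ds)$. The variance of $Y$ is $2\rho(\R)$, and at $z=\im$ the real part of the exponent is $-\int(1+s^2)^{-1}\rho(ds)\ge-\rho(\R)$. This proves \ref{d3}.
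\end{proof}

\begin{remark}
Together with Theorem~\ref{main}~\ref{m1}, part~\ref{d1} determines $\Dcal_\C(\tau)$ exactly on the line $y+\C v$: only the real points outside $M(\tau)$ are missing. The inequality in \ref{d3} is an equality for Gaussian processes. The vector $X(\tau)$ itself need not be infinitely divisible, as Wishart processes show, see \cite[Section 4]{May}.
\end{remark}

\begin{remark}
For the log-price in the Heston model, the singularities were located from the explicit solution by Lucic \cite{Luc} and by del Ba\~no Rollin, Ferreiro-Castilla and Utzet \cite{BFU}. Levendorski\u{\i} \cite{Lev} studies the analytic continuation of Riccati solutions in several classes of affine models, with a view to deforming the contour in pricing integrals.
\end{remark}

\section{Discounting and Examples}\label{secex}

Let $r\in\A$ be a short rate. As in \cite[Section 11]{DFS} and \cite[Section 4]{FM}, we adjoin the coordinate $\int_0^{t\wedge\sigma}r(X(s))\,ds$. The enlarged process has state space $\Xcal\times\R$ and inherits \eqref{rec}. Theorem~\ref{main}, applied at $(u,-1)$, gives the following.

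\begin{corollary}
Assume \eqref{rec} and let $y\in\R^d$. Then $\Ex[\e^{-\int_0^\tau r(X(s))ds+y^\top X(\tau)}1_{\{\tau<\zeta\}}]$ is finite for all $x\in\Xcal$ if and only if \eqref{ric}, with $\Rcal-r$ in place of $\Rcal$, has a real solution on $[0,\tau]$ starting at $y$. In this case, that equation has a unique dominated solution $g$ for every $u\in y+\im\R^d$, and for $t\le T\le\tau$,
\[ \Ex\left[\e^{-\int_t^Tr(X(s))\,ds+u^\top X(T)}1_{\{T<\zeta\}}\mid\Fcal_t\right]=\e^{g_{T-t}(X(t))}\quad\text{on }\{t<\zeta\}.\]
\end{corollary}

\subsection{Example: Death and Birth Processes}
On $\Xcal=\N_0$ the identity is a counter. The death process, with $K(x,\cdot)=x\delta_{-1}$, violates \eqref{rec}. Its transform $(1-\e^{-t}+\e^{u-t})^x$ has zeros for all $t>0$ and $x\ge1$. The birth process, with $K(x,\cdot)=x\delta_1$, satisfies \eqref{rec}, and
\[ G(t,u,x)=\left(\frac{\e^{u-t}}{1-(1-\e^{-t})\e^u}\right)^x\]
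has no zeros. It does have non-real poles, so Theorem~\ref{diff} fails in the presence of jumps.

\subsection{Example: A Boundary Moment}
Let $dX=-X\,dt+dL$ on $\R_+$, where $L$ is the gamma process with L\'evy density $\xi^{-1}\e^{-\xi}$. For $u=1$ we obtain $\psi(t,1)=\e^{-t}$ and $\phi(t,1)=-\int_0^t\log(1-\e^{-s})\,ds<\infty$. Thus $1\in M(t)$, although $\Rcal(u)$ is infinite at $u=1$. For this reason we read \eqref{ric} in integrated form, and do not ask for $C^1$ solutions as in \cite{KM}.

\subsection{Example: A Boundary Starting Point}
On $\R_+^2$ let $dX_1=dt$ and $dX_2=X_1\,dt+\sqrt{2X_2}\,dW$. For $u=(0,\theta)$,
\[ \psi_2(t,u)=\frac{\theta}{1-\theta t},\qquad\psi_1(t,u)=-\log(1-\theta t),\qquad\phi(t,u)=\int_0^t\psi_1(s,u)\,ds.\]
So $(0,1)\notin M(1)$, while $G(1,(0,1),0)=\e$ by monotone convergence. Hence $\Xcal_0$ cannot be replaced by an arbitrary point. Theorem~\ref{main}, like \cite[Theorem 3.3]{FM}, makes no claim about the additional moments which may exist for a single starting point on the boundary of the convex hull.

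\appendix

\section{Martingale and Comparison Results}\label{appA}

For $n<\infty$, subtracting $\int_0^t\gamma_s\,ds$ from $g_t$ turns \eqref{ricn} into an ordinary differential equation whose right hand side is continuous in time and entire in the state. We use the following standard facts freely. The solution is unique, and it exists on $[0,\tau]$ unless its norm explodes. If the data depend affinely on a parameter, then the set of parameters with a solution on $[0,\tau]$ is open, and on this set the solution is jointly continuous and analytic in the parameter. A limit of such parameters belongs to this set if the corresponding solutions are uniformly bounded.

We put $\kappa_n=-\Rcal_n(0)=c+K(\cdot,\{|\xi|>n\})$.

\begin{lemma}\label{mart}
\begin{enumerate}
\item\label{a1} Let $g$ be a real solution of \eqref{ricn} on $[0,\tau]$ with real data, satisfying \eqref{integr} if $n=\infty$. Then $G_n(T,f,x;\gamma)\le\e^{g_T(x)}$ for all $T\le\tau$ and $x\in\Xcal$. Equality holds if $n<\infty$.
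\item\label{a2} Let $h$ be a real solution of \eqref{ric} on $[0,\tau]$ for which equality holds in \ref{a1}. Then the transform formula holds for every solution $g$ of \eqref{ric} with $\Re g_t\preceq h_t$ for all $t\le\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a real or complex solution $g$ and $t\le T$, set
\[ Z(t)=\exp\left(g_{T-t}(X(t))+\int_0^t\gamma_{T-s}(X(s))\,ds\right)1_{\{t<\sigma_n\}}.\]
Let $X^c$ be the continuous martingale part of $X$, $\tilde\mu$ its compensated jump measure, and $N$ the compensated indicator of killing. By It\^o's formula and \eqref{ricn}, on $[0,T\wedge T_k]$,
\[ dZ(t)=Z(t-)\left(\nabla g_{T-t}^\top\,dX^c(t)+\int\left(\e^{g_{T-t}[\xi]}1_{\{|\xi|\le n\}}-1\right)\tilde\mu(dt,d\xi)-dN(t)\right).\]
On this interval $X(t-)$ and $Z(t-)$ are bounded. So the contributions of $X^c$, of $N$ and of the jumps with $|\xi|\le1$ are square integrable. That of the larger jumps has integrable variation, by \eqref{integr} if $n=\infty$. Thus $Z(\cdot\wedge T_k)$ is a martingale, and
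\begin{equation}\label{stop}
 \e^{g_T(x)}=\Ex\left[Z(T)1_{\{T<T_k\}}\right]+\Ex\left[Z(T_k)1_{\{T_k\le T\}}\right].
\end{equation}
For real $g$, the first term increases to $G_n(T,f,x;\gamma)$. This proves the inequality, and equality holds if and only if the second term tends to zero.

Let $g$ be real, $n<\infty$, and $w(x)=1+|x|^2$. The drift of $Zw(X)$ is $Z$ times the value at $X$ of
\[ 2x^\top\left(b(x)+a(x)\nabla g_{T-t}\right)+\operatorname{tr}a(x)+\int_{|\xi|\le n}\left(\e^{g_{T-t}[\xi]}(2x^\top\xi+|\xi|^2)-2x^\top\chi(\xi)\right)K(x,d\xi).\]
This is at most $Cw(x)$, with $C\ge0$ independent of $t$ and $k$. So $\e^{-Ct}Z(t)w(X(t))$, stopped at $T_k$, is a supermartingale. The second term in \eqref{stop} is therefore at most $k^{-2}\e^{CT+g_T(x)}w(x)$, which proves \ref{a1}.

For \ref{a2}, let $\bar Z$ be the process associated with $h$. Then $|Z|\le\bar Z$, and
\[ \Ex|Z(T\wedge T_k)-Z(T)|\le\Ex\left[\left(\bar Z(T_k)+\bar Z(T)\right)1_{\{T_k\le T\}}\right]\to0.\]
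Now let $k\to\infty$ in $Z(t\wedge T_k)=\Ex[Z(T\wedge T_k)\mid\Fcal_t]$.
\end{proof}

\begin{lemma}\label{cone}
For $p\in\A$, let $L_p:\A\to\A$ be the derivative of $\Rcal_1$ at $p$. Then $\e^{tL_p}\Pcal\subset\Pcal$ for all $t\ge0$.
\end{lemma}

\begin{proof}
The constant $p$ solves the equation of level $1$ with data $(p,-\Rcal_1(p))$. For $\ell\in\Pcal$ and small $\epsilon>0$, the solution $g^\epsilon$ with data $(p+\epsilon\ell,-\Rcal_1(p))$ exists on $[0,t]$. Since $G_1$ is monotone in $f$, Lemma~\ref{mart}~\ref{a1} gives $(g^\epsilon_t-p)/\epsilon\in\Pcal$. The limit as $\epsilon\downarrow0$ is $\e^{tL_p}\ell$.
\end{proof}

Note that $L_0$ is the operator $B$ of \eqref{QB}, also when there are jumps. The next proof compares the Riccati equation with its linear part, an idea used in \cite{SV}.

\begin{lemma}\label{real}
Let $n<\infty$, let $(f,\gamma)$ be real, and suppose that $S=\max_{x\in\Xcal_0}G_n(\tau,f,x;\gamma)$ is finite. Then \eqref{ricn} has a solution on $[0,\tau]$, and
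\begin{equation}\label{apriori}
 \sup_{t\le\tau}\|g_t\|\le C\left(1+\|f\|+\int_0^\tau\|\gamma_t\|\,dt+\log^+S\right),
\end{equation}
where $C$ does not depend on $n$, $f$ or $\gamma$.
\end{lemma}

\begin{proof}
First suppose that the solution exists, and put
\[ m_t=\e^{(\tau-t)B}g_t-\int_0^t\e^{(\tau-s)B}(\gamma_s-\kappa_1)\,ds.\]
The inequality $\e^s\ge1+s$ shows that $\Rcal_n(p)-Bp+\kappa_1\in\Pcal$ for all $p\in\A$. By Lemma~\ref{cone}, $\partial_tm_t\in\Pcal$ almost everywhere, so $0\preceq m_t-m_0\preceq m_\tau-m_0$. By the choice of $\Xcal_0$ and compactness, $\|\ell\|\le C'\sum_{x\in\Xcal_0}\ell(x)$ for all $\ell\in\Pcal$. Hence
\[ \|m_t-m_0\|\le C'\sum_{x\in\Xcal_0}(m_\tau-m_0)(x).\]
Since $g_\tau\le\log^+S$ on $\Xcal_0$ by Lemma~\ref{mart}~\ref{a1}, this implies \eqref{apriori}.

For existence, consider the data $(\theta f,\theta\gamma+(1-\theta)\kappa_n)$ with $\theta\in[0,1]$. The set of $\theta$ with a solution on $[0,\tau]$ is relatively open. It contains $0$, where the solution vanishes, and so $G_n(\tau,0,x;\kappa_n)=1$. By H\"older's inequality, the transform with parameter $\theta$ is at most $\max(1,S)$ on $\Xcal_0$. So \eqref{apriori} bounds the solutions uniformly in $\theta$. The set is thus closed and contains $1$.
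\end{proof}

\section{On the Zeros of Truncated Transforms}\label{appB}

Analyticity was used to exclude zeros on convex state spaces in \cite{SV}. On a general state space the order of a zero turns out to be a counter. We show that, if this counter cannot decrease, the right hand side of the Riccati equation has a removable singularity at the zero.

\begin{lemma}\label{zero}
Let $n<\infty$, and let $(f,\gamma)$ be complex data with $G_n(\tau,\Re f,x;\Re\gamma)<\infty$ for all $x\in\Xcal$. Then $G_n(t,f,x;\gamma)$ is continuous in $t\in[0,\tau]$. Suppose, moreover, that one of the following holds:
\begin{enumerate}
\item\label{z1} $G_n(t,f,x_j;\gamma)\ne0$ for all $t\le\tau$ and all $j$;
\item\label{z2} every counter $\ell$ satisfies $\ell[\xi]\ge0$ for $\nu$-almost every $\xi$.
\end{enumerate}
Then \eqref{ricn} has a solution $g$ on $[0,\tau]$, and $G_n(t,f,x;\gamma)=\e^{g_t(x)}$ for all $t\le\tau$ and $x\in\Xcal$.
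\end{lemma}

\begin{proof}
Put $f^z=\Re f+z\Im f$, $\gamma^z=\Re\gamma+z\Im\gamma$, and $F_x(t,z)=G_n(t,f^z,x;\gamma^z)$. The given data correspond to $z=\im$. By Lemma~\ref{real} there is $\epsilon>0$ such that the solution $g^z$ with data $(f^z,\gamma^z)$ exists on $[0,\tau]$ for $|z|\le\epsilon$. Let
\[ D=\{z\in\C\mid|z|<\epsilon\},\qquad\Sigma=\{z\in\C\mid|\Re z|<\epsilon\}.\]
By Lemma~\ref{mart}~\ref{a1},
\begin{equation}\label{disc}
 F_x(t,z)=\e^{g^z_t(x)}
\end{equation}
for real $z\in D$. Since $|F_x(t,z)|\le F_x(t,\Re z)$, the function $F_x$ is bounded on $[0,\tau]\times\Sigma$ and holomorphic in $z$. So \eqref{disc} holds on all of $D$, and $F_x$ is jointly continuous by Vitali's theorem. This proves the first claim.

The zero set $N_t$ of $\prod_jF_{x_j}(t,\cdot)$ is closed and discrete in $\Sigma$, and does not meet $D$. The set $O=\{(t,z)\mid z\notin N_t\}$ is open in $[0,\tau]\times\Sigma$. We call $p\in\A_\C$ a \emph{logarithm at $(t,z)$} if $\e^{p(x)}=F_x(t,z)$ for all $x\in\Xcal$.

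\emph{Step 1: local logarithms.} Let $(t_0,z_0)\in O$. Choose a simply connected domain $U$ which contains $0$ and $z_0$ and has compact closure in $\Sigma\setminus N_{t_0}$. A thin neighborhood of a simple polygonal arc will do. Then $J\times U\subset O$ for some interval $J\ni t_0$ which is open in $[0,\tau]$. Define $\tilde g^z_t\in\A_\C$ on $J\times U$ by letting $\tilde g^z_t(x_j)$ be the continuous logarithm of $F_{x_j}(t,z)$ which agrees with $g^z_t(x_j)$ at $(t_0,0)$. Then $\tilde g$ is holomorphic in $z$, and $\tilde g^z_t=g^z_t$ for $t\in J$ and $z$ near $0$. By the identity theorem, $\tilde g^z_t$ is a logarithm at $(t,z)$, and
\begin{equation}\label{local}
 \tilde g^z_t-\tilde g^z_{t_0}=\int_{t_0}^t\left(\Rcal_n(\tilde g^z_s)+\gamma^z_s\right)ds,
\end{equation}
for all $(t,z)\in J\times U$.

Two logarithms at the same point differ by $2\pi\im\ell$, where $\ell\in\A$ is integer-valued on $\Xcal$. By \eqref{shift}, $\Rcal_n$ takes the same value on both. We call this value $H(t,z)$. Locally $H=\Rcal_n(\tilde g)$, so $H$ is continuous on $O$ and holomorphic in $z$.

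\emph{Step 2: case \ref{z1}.} Here $[0,\tau]\times\{\im\}\subset O$. Define $g_t=f+\int_0^t(H(s,\im)+\gamma_s)\,ds$. By \eqref{local}, $\e^{-g_t(x)}F_x(t,\im)$ is locally constant in $t$, and hence equal to $1$. So $g_t$ is a logarithm at $(t,\im)$. Therefore $H(t,\im)=\Rcal_n(g_t)$, and $g$ solves \eqref{ricn}.

\emph{Step 3: removable singularities.} Assume \ref{z2}, and fix $t$ and $z_0\in N_t$. Define a meromorphic map $\eta$ from $\Sigma$ to $\A_\C$ by requiring
\[ \eta(z)(x)=\frac{\partial_zF_x(t,z)}{F_x(t,z)}\]
for $x=x_0,\dots,x_d$. By \eqref{disc}, this identity holds for every $x\in\Xcal$ when $z\in D$, and hence throughout $\Sigma$. The pole of $\eta$ at $z_0$ is simple. If $\ell$ denotes its residue, then $\ell(x)$ is the order of vanishing of $F_x(t,\cdot)$ at $z_0$. So $\ell$ is a counter.

On a small disc around $z_0$, let $p(z)$ be a primitive of $\eta(z)-\ell/(z-z_0)$. Using Step 1, choose the constant so that $p(z)+\log(z-z_0)\,\ell$ is a logarithm at $(t,z)$ for one $z\ne z_0$. Comparing logarithmic derivatives, we see that $F_x(t,z)=(z-z_0)^{\ell(x)}\e^{p(z)(x)}$ on the whole disc, for all $x\in\Xcal$. Now \eqref{shift} gives, for $z\ne z_0$,
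\[ H(t,z)=\Rcal_n(p(z))+\int_{|\xi|\le n,\ \ell[\xi]\ne0}\e^{p(z)[\xi]}\left((z-z_0)^{\ell[\xi]}-1\right)\lambda_\xi\,\nu(d\xi).\]
By \ref{z2} the exponents $\ell[\xi]$ are non-negative. So $H(t,\cdot)$ is bounded near $z_0$. It therefore extends holomorphically to $\Sigma$.

\emph{Step 4: case \ref{z2}.} The extended function $H$ is jointly continuous. Indeed, a small circle around $z_0$ which avoids $N_{t_0}$ also avoids $N_t$ for $t$ near $t_0$, and we can apply Cauchy's formula on this circle. Consequently,
\[ \hat g^z_t=f^z+\int_0^t\left(H(s,z)+\gamma^z_s\right)ds\]
is holomorphic in $z\in\Sigma$. It equals $g^z_t$ on $D$. By \eqref{disc} and the identity theorem, $F_x(t,z)=\e^{\hat g^z_t(x)}$ on $\Sigma$. Hence \ref{z1} holds, and Step 2 completes the proof.
\end{proof}

\section{Invariance Results for Tube Domains}\label{appC}

In this section $K=0$, and we use the notation \eqref{QB}. Let $V=\Pcal-\Pcal$ and $V_\C=V+\im V$. Let $\Pcal^\circ$ be the interior of $\Pcal$ in $V$, and $\Pcal^*\subset V^*$ the dual cone. The tube
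\[ \Omega=\A+\im\Pcal^\circ\]
is open in the real vector space $\A+\im V$.

Since $Q(p)\in\Pcal$ for real $p$, polarization shows that $\Gamma$ takes values in $V_\C$. We have $L_p=B+\Gamma(p,\cdot)$. Lemma~\ref{cone} with $p=0$ gives $BV\subset V$. Applying it to $\pm p/t$ and letting $t\downarrow0$ gives
\begin{equation}\label{aut}
 \e^{\Gamma(p,\cdot)}\Pcal=\Pcal,\qquad p\in\A.
\end{equation}
All vector fields below are polynomial on $\A_\C$ and map $\A+\im V$ into itself.

\begin{lemma}\label{flows}
Let $p\in\A$, $\alpha\in\R$ and $\beta>0$. The flows of the three vector fields
\[ \Gamma(p,\cdot),\qquad \im\beta Q+B,\qquad\alpha Q\]
are defined on $\Omega$ for all $t\ge0$ and map $\Omega$ into itself.
\end{lemma}

The claim for $\alpha Q$ is essentially the classical description of complete quadratic vector fields on tube domains, see \cite[Chapter V]{Sat}. We include a proof.

\begin{proof}
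For the first field the claim follows from \eqref{aut}.

A curve $f$ is an integral curve of the second field if and only if $g=\im\beta f$ solves the equation of level $1$ with data $(g_0,c)$. If $f_0\in\Omega$, then $\Re g_0\preceq0$. Since $c=\kappa_1$, this gives $G_1(t,\Re g_0,x;c)\le1$. By Lemma~\ref{zero}~\ref{z2}, $g$ exists for all times and $\Re g_t\preceq0$. So the flow maps $\Omega$ into $\A+\im\Pcal$. The image of an open set under a flow in $\A+\im V$ is open, so it lies in $\Omega$.

For the third field, we show that an integral curve $f=p+\im q$ of $Q$ starting in $\Omega$ stays in a compact subset of $\Omega$ during bounded time intervals, forwards and backwards. Put
\[ \Lambda(q)=\log\int_{\Pcal^*}\e^{-\mu(q)}\,d\mu,\qquad q\in\Pcal^\circ.\]
For a linear automorphism $A$ of $\Pcal$ we have $\Lambda(Aq)=\Lambda(q)-\log|\det A|$. So \eqref{aut} implies
\[ \Lambda'(q)\,\Gamma(p,q)=-\operatorname{tr}\left(\Gamma(p,\cdot)|_V\right).\]
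Extend $f$ holomorphically to complex times $t+\im s$ near the real interval on which it lies in $\Omega$. The extension has increments in $V_\C$, so it takes values in $\Omega$ for small $s$. Since $\partial_tq=\Gamma(p,q)$, the function $\partial_t\Lambda(q)$ is linear in $p$, and therefore harmonic in $(t,s)$. Hence the Laplacian of $\Lambda(q)$ does not depend on $t$. By the Cauchy--Riemann equations, this means that
\begin{equation}\label{speed}
 \Lambda''(q)(\partial_tp,\partial_tp)+\Lambda''(q)(\partial_tq,\partial_tq)\quad\text{is constant in }t.
\end{equation}

We now bound the Hessian from below. Let $m=\dim V$ and $w\in V$. Then $\Lambda''(q)(w,w)$ is the variance of $\mu(w)$ under the law on $\Pcal^*$ with density proportional to $\e^{-\mu(q)}$. Under this law $\mu=r\theta$, where $r$ is gamma distributed with variance $m$, and $\theta$ is independent of $r$ and uniform on the compact convex set $\Theta=\{\theta\in\Pcal^*\mid\theta(q)=1\}$. Conditioning on $\theta$ shows that the variance is at least $m\,\Ex[\theta(w)^2]$. Let $|\theta(w)|$ be maximal at $\theta_0$. On the set $\frac34\theta_0+\frac14\Theta$, which has probability $4^{1-m}$, we have $|\theta(w)|\ge\frac12|\theta_0(w)|$. Thus
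\[ \Lambda''(q)(w,w)\ge m4^{-m}\max_{\theta\in\Theta}\theta(w)^2.\]
With \eqref{speed}, we obtain a constant $C$ such that
\[ |\mu(\partial_tp)|+|\mu(\partial_tq)|\le C\mu(q),\qquad\mu\in\Pcal^*.\]
By Gronwall's inequality, $\e^{-C|t|}q(0)\preceq q(t)\preceq\e^{C|t|}q(0)$. As $\Pcal^*$ spans $V^*$, both $q$ and $p$ remain bounded on bounded intervals. The claim follows.
\end{proof}

The last lemma uses the familiar fact that holomorphic self-maps do not increase the Carath\'eodory distance.

\begin{lemma}\label{tube}
Let $h:[0,\tau]\to\A$ be continuous and $z\in\Hh$. Every solution of \eqref{feq} which starts in $\Omega$ exists on $[0,\tau]$ and stays in $\Omega$.
\end{lemma}

\begin{proof}
On the domain $\Omega_V=V+\im\Pcal^\circ$ in $V_\C$, define
\[ \delta(w,w')=\sup\{d_\Hh(F(w),F(w'))\mid F:\Omega_V\to\Hh\text{ holomorphic}\},\]
where $d_\Hh$ is the hyperbolic distance. Then $\delta$ satisfies the triangle inequality and is not increased by holomorphic self-maps of $\Omega_V$. By the Schwarz lemma, it is locally bounded by a multiple of $\|w-w'\|$. Fix $w_0=\im q_0$ with $q_0\in\Pcal^\circ$. Taking for $F$ the non-zero elements $\mu$ of $\Pcal^*$, we see that a bound on $\delta(w,w_0)$ implies
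\[ |\mu(w)|\le C\mu(q_0),\qquad\mu(\Im w)\ge C^{-1}\mu(q_0),\qquad\mu\in\Pcal^*.\]
So $\delta$-bounded sets are relatively compact in $\Omega_V$.

Let $\pi$ be a linear projection of $\A$ onto $V$, extended to $\A_\C$. Suppose $f$ exists and lies in $\Omega$ on $[0,t_*)$, where $t_*\le\tau$. Write $f_t=k_t+w_t$ with $w_t=\pi f_t\in\Omega_V$. Then $k_t$ is real and solves $\partial_tk_t=(1-\pi)Bk_t$, so it is bounded. It suffices to show that $\delta(w_t,w_0)$ is bounded.

Denote the right hand side of \eqref{feq} by $Y_t(f_t)$, and fix $t<t_*$. With $z=\alpha+\im\beta$ and $p=h_t$, the field $Y_t$ is the sum of the three fields in Lemma~\ref{flows}. Let $\Psi_\epsilon$ be the composition of their flows at time $\epsilon>0$. Then $\Phi_\epsilon(w)=\pi\Psi_\epsilon(k_t+w)$ is a holomorphic self-map of $\Omega_V$, and for each $w$,
\[ \Phi_\epsilon(w)=w+\epsilon\,\pi Y_t(k_t+w)+o(\epsilon).\]
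In particular, $w_{t+\epsilon}=\Phi_\epsilon(w_t)+o(\epsilon)$. Therefore
\begin{align*}
 \delta(w_{t+\epsilon},w_0)&\le\delta(\Phi_\epsilon(w_t),\Phi_\epsilon(w_0))+\delta(\Phi_\epsilon(w_0),w_0)+o(\epsilon)\\
 &\le\delta(w_t,w_0)+C\epsilon\,\|\pi Y_t(k_t+w_0)\|+o(\epsilon),
\end{align*}
where $C$ depends only on $w_0$. The continuous function $t\mapsto\delta(w_t,w_0)$ thus has upper right Dini derivative bounded from above on $[0,t_*)$. Hence it is bounded.
\end{proof}

\end{document}
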